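\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\def\ZZ{{\mathbb{Z}}}
\def\PP{{\mathbb{P}}}
\def\QQ{{\mathbb{Q}}}
\def\cB{{\mathcal B}}
\def\cO{{\mathcal O}}
\def\cP{{\mathcal P}}
\def\cross{\mathrm{cr}}
\DeclareMathOperator\Aut{Aut}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\tr{tr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\makeatletter
\let\c@equation\c@thm
\makeatother
\numberwithin{equation}{section}

\title[Exterior powers of products and cubes]
{Elementary Proofs of the Harris--K\"ock Formulae for Exterior Power Operations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Harris and K\"ock have determined how the exterior power operations on the higher $K$-groups of a quasi-compact scheme act on external products and on $n$-cubes. We give elementary proofs of both results in full generality. For external products, Gaussian elimination and the trace of a cyclic permutation replace the characteristic-free Cauchy and Pieri theorems and the calculus of Schur functions. For cubes, the main step is to evaluate a polynomial at $-1$.
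\end{abstract}

\maketitle

\section*{Introduction}

Throughout, $X$ is a quasi-compact scheme. Grayson \cite{Gra12} has presented the group $K_n(X)$ by means of acyclic binary multicomplexes, and Harris, K\"ock and Taelman \cite{HKT17} have used the Dold--Kan correspondence to define exterior power operations $\lambda^r$ on this presentation. Harris and K\"ock \cite{HK} then established two formulae for these operations. Our aim is to prove them by simpler means.

The first formula (Theorem~\ref{thm:products}) is
\[\lambda^r(x\smallsmile y)=(-1)^{r-1}\,r\,\lambda^r(x)\smallsmile\lambda^r(y)\]
for classes $x$ and $y$ of positive degree. Its proof in \cite{HK} rests on the characteristic-free theory of Schur and coSchur functors: their universal freeness and the Cauchy filtration of $\Lambda^r(V\otimes W)$, which come from the straightening law \cite{ABW}, and the universal Pieri formula \cite{AB}. It ends with identities between Schur and Newton polynomials. We use none of these. We compare the two sides for an arbitrary polynomial bifunctor in place of $\Lambda^r(V\otimes W)$, the constant being the trace of a pair of $r$-cycles. For tensor products of exterior powers the comparison is immediate, and a short induction based on Gaussian elimination (Proposition~\ref{prop:generation}) shows that this case suffices. The factor $r$ turns out to be the number of orbits of translation by $(1,1)$ on $(\ZZ/r)^2$.

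The idea of proving identities in $K_n(X)$ through polynomial functors over $\ZZ$ is taken from \cite[Section~8]{HKT17}, where it yields the composition axiom for $\lambda$-rings. The one-variable form of Proposition~\ref{prop:generation} is obtained there by passing to Schur algebras and combining Green's results over fields \cite{Green} with the method of Serre \cite{Serre}. We therefore claim no novelty for the statement of that proposition, but we prove it directly over $\ZZ$. The tools are classical ones from highest weight theory (cf.\ \cite[II.2]{Jantzen}): the Gauss decomposition, and the diagonal argument commonly used to show that a simple module is determined by its highest weight.

Two later papers are closely related. K\"ock and Zanchetta \cite{KZ} identify $\lambda^r$ with the operations defined by homotopy theory; note, however, that multiplicativity of the Adams operations would by itself give only $r$ times the formula above. K\"ock and Turner \cite{KT} show that the product axiom for $\lambda$-rings follows from the other axioms, and rely on \cite[Section~8]{HKT17} for the composition axiom. Our proofs depend neither on these results nor on any form of the product or composition axiom.

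The second formula (Theorem~\ref{thm:cubes}) expresses $\lambda^r$ of the cube defined by $n$ commuting automorphisms through the cross-effects of $\Lambda^r$. It is proved in \cite{HK} from an explicit description of Dold--Puppe complexes \cite[Lemma~2.2]{Koszul} and a strengthening of the vanishing theorem for simplicial tensor products. We need neither that description nor that vanishing theorem: the class in question is an Euler characteristic, so it is enough to count the summands in the Dold--Kan correspondence.

Apart from standard properties of that correspondence, we assume only the three basic facts (K1)--(K3) below, which belong to the construction of $\lambda^r$ in \cite{HKT17} and are used in \cite{HK} as well.

\section{Exterior Powers of Products via Traces}

We first fix notation and state the formula for external products. We then introduce polynomial bifunctors and deduce the formula from Proposition~\ref{prop:generation}, whose proof takes up the remainder of the section.

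\medskip

Write $\cP(X)$ for the exact category of vector bundles on $X$. An object of the exact category $\cB^n(X)$ is a bounded $\ZZ_{\ge0}^n$-graded object of $\cP(X)$ with two acyclic differentials $d^j,\tilde d^j$ in each direction $j$, such that differentials in different directions commute. It is \emph{diagonal} if $d^j=\tilde d^j$ for some $j$. Following \cite{Gra12,HKT17}, the group $K_n(X)$ is $K_0(\cB^n(X))$ modulo the classes of diagonal objects. For $\PP\in\cB^m(X)$ and $\QQ\in\cB^n(X)$, the multicomplex $\PP\boxtimes\QQ\in\cB^{m+n}(X)$ has entries $P_k\otimes Q_l$, the differentials of $\PP$ in the first $m$ directions and those of $\QQ$ in the last $n$. This construction induces the bilinear \emph{external product} $\smallsmile$.

Let $\Gamma$ and $N$ be the Dold--Kan functors. Thus $\Gamma(C)_k$ is the direct sum of $\binom kl$ copies of $C_l$ for each $l$, and $N(S)_k$ is $S_k$ modulo the images of the degeneracies. The differential of $C$ enters only the last face maps of $\Gamma(C)$, and the last face maps of $S$ enter neither the graded object $N(S)$ nor the natural isomorphism $\Gamma N(S)\cong S$. So we may apply these functors in all $n$ directions, for each of the $2^n$ choices of differentials, and obtain binary multicomplexes
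\[\Lambda^r_n(\PP):=N^n\Lambda^r\Gamma^n(\PP)\quad\text{and}\quad
\PP\otimes_\Delta\PP':=N^n(\Gamma^n\PP\otimes\Gamma^n\PP');\]
here $\Lambda^r$ and $\otimes$ are taken levelwise. The following facts hold for $n,r\ge1$ and $\PP,\PP'\in\cB^n(X)$.
\begin{enumerate}
\item[(K1)] $\Lambda^r_n(\PP)$ lies in $\cB^n(X)$, and $[\PP]\mapsto[\Lambda^r_n(\PP)]$ defines a group endomorphism $\lambda^r$ of $K_n(X)$ \cite[Theorem~A]{HKT17}.
\item[(K2)] $\PP\otimes_\Delta\PP'$ lies in $\cB^n(X)$, and its class in $K_n(X)$ is zero \cite[Section~5, Proposition~5.11]{HKT17}.
\item[(K3)] Shifting $\PP$ by one place in one direction changes the sign of its class in $K_n(X)$ \cite[Lemma~1.6 and the paragraph after it]{HKT17}.
\end{enumerate}

\begin{thm}[{\cite[Theorem~1.5]{HK}}]\label{thm:products}
For all $m,n,r\ge1$, $x\in K_m(X)$ and $y\in K_n(X)$,
\[\lambda^r(x\smallsmile y)=(-1)^{r-1}\,r\,\lambda^r(x)\smallsmile\lambda^r(y)\quad\text{in}\quad K_{m+n}(X).\]
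\end{thm}

We fix $r$. The next definition is the usual notion of a strict polynomial functor in two variables \cite{FS}, written in terms of matrices.

\begin{defn}
A \emph{polynomial bifunctor} $F$ of bidegree $(r,r)$, or just a \emph{bifunctor}, consists of finitely generated abelian groups $F(a,b)$, $a,b\ge0$, and, for all $a,b,a',b'$, a polynomial $F(g,h)$ in the entries of a generic $a'\times a$ matrix $g$ and a generic $b'\times b$ matrix $h$, with coefficients in $\Hom(F(a,b),F(a',b'))$. These polynomials are required to be homogeneous of degree $r$ in each of $g$ and $h$ and to satisfy
\[F(1,1)=1,\qquad F(g,h)F(g',h')=F(gg',hh').\]
A morphism of bifunctors is a family of homomorphisms commuting with all coefficients. We call $F$ \emph{torsion-free} if all groups $F(a,b)$ are.
\end{defn}

Direct sums, kernels and cokernels are formed for each $(a,b)$ separately. Examples of torsion-free bifunctors are obtained by putting $V=\ZZ^a$ and $W=\ZZ^b$ in $\Lambda^r(V\otimes W)$ or, for partitions $\alpha$ and $\beta$ of $r$, in
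\[\Lambda^{\alpha,\beta}(V,W):=\bigotimes_i\Lambda^{\alpha_i}(V)\otimes\bigotimes_j\Lambda^{\beta_j}(W).\]

\begin{prop}\label{prop:generation}
Let $v$ be a function from torsion-free bifunctors to an abelian group which is additive on short exact sequences. If $v(\Lambda^{\alpha,\beta})=0$ for all partitions $\alpha,\beta$ of $r$, then $v=0$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:products}]
Both sides are additive in $x$ and in $y$ by (K1), so let $x=[\PP]$ and $y=[\QQ]$.

A torsion-free bifunctor $F$ defines a functor $\cP(X)\times\cP(X)\to\cP(X)$: put $F(\cO^a,\cO^b):=F(a,b)\otimes\cO$ locally, substitute matrices into $F(g,h)$, and glue along transition matrices. We set
\[F(\PP,\QQ):=N^{m+n}F(\Gamma^m\PP,\Gamma^n\QQ).\]
This lies in $\cB^{m+n}(X)$ for the usual reason. Namely, if $G$ is a functor of degree at most $r$ with $G(0)=0$, then $NG\Gamma$ multiplies the length of a complex by at most $r$ and preserves contractibility \cite[end of Section~2, Proposition~3.1]{HKT17}. Apply this in one direction, with the other simplicial degrees fixed, over affine open sets, where bounded acyclic complexes of bundles are contractible. Normalising in the other directions then only passes to a direct summand.

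A short exact sequence of torsion-free bifunctors splits as a sequence of groups at each $(a,b)$, so it remains exact when evaluated on bundles. As $N$ is exact, $[F(\PP,\QQ)]$ is additive in $F$. Now let $c$ be the $r\times r$ permutation matrix of an $r$-cycle. We claim that
\begin{equation}\label{eq:trace}
[F(\PP,\QQ)]=\tr F(c,c)\cdot\bigl(\lambda^r(x)\smallsmile\lambda^r(y)\bigr)\quad\text{in}\quad K_{m+n}(X).
\end{equation}
Both sides are additive in $F$, so by Proposition~\ref{prop:generation} we may assume that $F=\Lambda^{\alpha,\beta}$. Then
\[F(\PP,\QQ)\cong\bigl(\Lambda^{\alpha_1}_m\PP\otimes_\Delta\Lambda^{\alpha_2}_m\PP\otimes_\Delta\cdots\bigr)\boxtimes\bigl(\Lambda^{\beta_1}_n\QQ\otimes_\Delta\Lambda^{\beta_2}_n\QQ\otimes_\Delta\cdots\bigr),\]
and the trace is read off from
\[\sum_i\tr\Lambda^i(c)\,z^i=\det(1+zc)=1+(-1)^{r-1}z^r.\]
If $\alpha$ or $\beta$ has more than one part, the left-hand side of \eqref{eq:trace} vanishes by (K2), and the trace is $0$. Otherwise the left-hand side is $\lambda^r(x)\smallsmile\lambda^r(y)$, and the trace is $1$. This proves \eqref{eq:trace}.

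Finally take $F(V,W)=\Lambda^r(V\otimes W)$, so that $F(\PP,\QQ)=\Lambda^r_{m+n}(\PP\boxtimes\QQ)$. The matrix $c\otimes c$ permutes the standard basis of $\ZZ^r\otimes\ZZ^r$ in $r$ cycles of length $r$. Hence $\tr F(c,c)$ is the coefficient of $z^r$ in $(1+(-1)^{r-1}z^r)^r$, which is $(-1)^{r-1}r$.
\end{proof}

The proof of Proposition~\ref{prop:generation} imitates the removal of leading terms in the fundamental theorem on symmetric polynomials. From now on we write a pair of matrices as one block diagonal matrix. Given a bifunctor $F$ and a generic diagonal matrix $t$ with two blocks of size $r$, write
\[F(t)=\sum_\omega t^\omega e_\omega,\qquad\omega\in\ZZ_{\ge0}^r\times\ZZ_{\ge0}^r.\]
Since $F(tt')=F(t)F(t')$ and $F(1)=1$, the $e_\omega$ are orthogonal idempotents with sum $1$. So $F_\omega:=e_\omega F(r,r)$ is an exact functor of $F$. We call $\omega$ a \emph{weight} of $F$ if $F_\omega\ne0$, and we order the finitely many possible weights lexicographically. Permutation matrices permute the entries of the weights within each block. The largest weight is therefore a pair of partitions of $r$.

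A bifunctor without weights, i.e., with $F(r,r)=0$, is zero. Indeed, decompose any $F(a,b)$ in the same way. Each monomial $t^\omega$ involves at most $r$ variables from each block. Setting these equal to $1$ and the others to $0$ gives a pair of matrices which fixes $e_\omega F(a,b)$ and factors through $(\ZZ^r,\ZZ^r)$.

\begin{lem}\label{lem:Gauss}
If $\omega$ is the largest weight of $F$, then $e_\omega Te_\omega\in\ZZ e_\omega$ for every coefficient $T\colon F(r,r)\to F(r,r)$.
\end{lem}

\begin{proof}
All matrices here have two diagonal blocks of size $r$. Let $u$ be the generic upper unitriangular one. Conjugation by $t$ multiplies $u_{ij}$, $i<j$, by $t_i/t_j$. So the identity $F(t)F(u)=F(tut^{-1})F(t)$ shows that the coefficient of any non-constant monomial in $F(u)$ strictly raises weights. In the same way, for the generic lower unitriangular matrix $l$, such coefficients of $F(l)$ strictly lower weights. The constant terms are $1$ and no weight exceeds $\omega$, so $F(u)e_\omega=e_\omega=e_\omega F(l)$.

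After inverting the leading principal minors of its two blocks, Gaussian elimination writes the generic matrix $g$ as a product $ltu$ of a lower unitriangular, a diagonal and an upper unitriangular matrix, the $t_i$ being quotients of consecutive minors. Hence
\[e_\omega F(g)e_\omega=e_\omega F(l)F(t)F(u)e_\omega=t^\omega e_\omega.\]
As $\omega$ is a pair of partitions, $t^\omega$ is a product of minors and lies in $\ZZ[g]$. A minor has leading coefficient $\pm1$ in any monomial order, so multiplication by it is injective on polynomials with coefficients in any abelian group. The identity $e_\omega F(g)e_\omega=t^\omega e_\omega$ therefore holds before inverting the minors, and we may compare coefficients.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:generation}]
We work in the class of all quotients $L/L'$ of torsion-free bifunctors $L$; it is closed under sub-bifunctors, quotients and finite direct sums. By the standard resolution argument (cf.\ \cite{Serre}), $v$ extends to this class by $v(L/L'):=v(L)-v(L')$. Indeed, if $F=L_1/L_1'=L_2/L_2'$, the torsion-free bifunctor $L_1\times_FL_2$ is an extension both of $L_1$ by $L_2'$ and of $L_2$ by $L_1'$, so $v(F)$ is well defined. Additivity follows by considering chains $L''\subseteq L'\subseteq L$.

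We show that $v(F)=0$ for every non-zero $F$ in this class, by induction on its largest weight $\omega$. Let $\alpha$ and $\beta$ be the transposes of the two partitions that make up $\omega$, and put
\[E:=F_\omega\otimes_\ZZ\Lambda^{\alpha,\beta}.\]
A free resolution $0\to\ZZ^a\to\ZZ^b\to F_\omega\to0$ shows that $E$ belongs to our class and that $v(E)=(b-a)\,v(\Lambda^{\alpha,\beta})=0$. The largest weight of $\Lambda^i(\ZZ^r)$ is $(1,\ldots,1,0,\ldots,0)$, with $i$ ones, and it occurs once. Hence the largest weight of $E$ is $\omega$, and $E_\omega=F_\omega$.

Let $M\subseteq F_\omega\oplus E_\omega$ be the diagonal. The images of $M$ under all coefficients of $F\oplus E$ span a sub-bifunctor $H$ containing $M$, because the identities in the definition of a bifunctor express $1$, and any composite of two coefficients, as integral combinations of coefficients. Lemma~\ref{lem:Gauss}, applied to $F\oplus E$, gives $H_\omega=M$. Thus both projections
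\[F\longleftarrow H\longrightarrow E\]
are bijective in weight $\omega$. Their kernels and cokernels have only weights smaller than $\omega$, so $v$ vanishes on them by induction. It follows that $v(F)=v(H)=v(E)=0$.
\end{proof}

On $K$-groups of positive degree, the Adams operation $\psi^r$ is $(-1)^{r-1}r\lambda^r$. Multiplying the formula of Theorem~\ref{thm:products} by $(-1)^{r-1}r$ therefore gives:

\begin{cor}[{\cite[Corollary~1.6]{HK}}]
If $x$ and $y$ have positive degree, then $\psi^r(x\smallsmile y)=\psi^r(x)\smallsmile\psi^r(y)$.
\end{cor}

\section{Exterior Powers of Cubes via Euler Characteristics}

We now turn to the formula for cubes, Theorem~\ref{thm:cubes}. Lemma~\ref{lem:ladder} moves the problem into the Grothendieck ring of bundles with commuting automorphisms, where it becomes a calculation with power series. From Section~1 we use only the notation, (K1) and (K3).

\medskip

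Let $\Aut^n(\cP(X))$ be the exact category of tuples $(P;A_1,\ldots,A_n)$, where the $A_j$ are commuting automorphisms of a bundle $P$. Such a tuple defines the \emph{cube} $[P;A_1,\ldots,A_n]\in\cB^n(X)$, which has $P$ at each point of $\{0,1\}^n$, is zero elsewhere, and has $d^j=A_j$ and $\tilde d^j=1$. We use the same symbol for its class in $K_n(X)$. The cross-effects of $\Lambda^r$ are the functors
\[\cross_i\Lambda^r(P_1,\ldots,P_i)=\bigoplus_{\substack{b_1+\cdots+b_i=r\\ b_1,\ldots,b_i\ge1}}\Lambda^{b_1}(P_1)\otimes\cdots\otimes\Lambda^{b_i}(P_i).\]

\begin{thm}[{\cite[Theorem~2.1]{HK}}]\label{thm:cubes}
For $r,n\ge1$ and every object $(P;A_1,\ldots,A_n)$ of $\Aut^n(\cP(X))$,
\[\lambda^r[P;A_1,\ldots,A_n]=\sum_{i=1}^r(-1)^{i-1}[\cross_i\Lambda^r(P,\ldots,P);B_1,\ldots,B_n]\]
in $K_n(X)$. In the $i^{\mathrm{th}}$ summand, $B_1$ stands for $\cross_i\Lambda^r(A_1,1,\ldots,1)$ and $B_j$, $j\ge2$, for $\cross_i\Lambda^r(A_j,\ldots,A_j)$.
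\end{thm}

By a \emph{twisting} of $\PP\in\cB^n(X)$ we mean commuting automorphisms $\theta_1,\ldots,\theta_n$ of the underlying graded object such that $d^j\theta_j=\theta_j\tilde d^j$ and such that $\theta_j$ commutes with $d^i$ and $\tilde d^i$ for $i\ne j$. The next lemma iterates a known relation in $K_1$, see \cite[Section~8]{Gra16} and \cite[Lemma~3.3]{KKW}. We include the usual proof.

\begin{lem}\label{lem:ladder}
If $\theta_1,\ldots,\theta_n$ is a twisting of $\PP$, then
\[[\PP]=\sum_{l\in\ZZ_{\ge0}^n}(-1)^{l_1+\cdots+l_n}[P_l;\theta_1,\ldots,\theta_n]\quad\text{in}\quad K_n(X).\]
\end{lem}

\begin{proof}
View $\PP$ as a binary complex $(\PP_*,d,\tilde d)$ in the first direction. The mapping cones of $\theta_1\colon(\PP_*,\tilde d)\to(\PP_*,d)$ and of the identity of $(\PP_*,\tilde d)$ together form an object of $\cB^n(X)$. It contains $\PP$ with diagonal quotient, so its class is $[\PP]$. It is also filtered by the cones of the naive truncations $\PP_{\le k}$, which are acyclic because they are cones of isomorphisms. The $k^{\mathrm{th}}$ quotient is $(\theta_1,1)\colon\PP_k\rightrightarrows\PP_k$, shifted by $k$ places. By (K3),
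\[[\PP]=\sum_k(-1)^k\bigl[(\theta_1,1)\colon\PP_k\rightrightarrows\PP_k\bigr].\]
The automorphisms $\theta_2,\ldots,\theta_n$ act on each term and retain their properties, so we can repeat the argument in directions $2,\ldots,n$.
\end{proof}

A cube $[P;A_1,\ldots,A_n]$ has a \emph{standard twisting}: at the vertex $l$, take $\theta_j=A_j$ if $l_j=0$ and $\theta_j=1$ if $l_j=1$. If $A_1'$ is an automorphism of $P$ commuting with all $A_j$, then $\theta_1A_1',\theta_2,\ldots,\theta_n$ is another twisting. Applying the lemma to it and discarding diagonal cubes, we obtain the familiar relation
\begin{equation}\label{eq:linear}
\begin{split}
[P;A_1A_1',A_2,\ldots,A_n]={}&[P;A_1,A_2,\ldots,A_n]\\&+[P;A_1',A_2,\ldots,A_n].
\end{split}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:cubes}]
Let $R$ be the Grothendieck ring of $\Aut^n(\cP(X))$, with the usual homomorphism $\lambda_t=\sum_i\lambda^it^i\colon R\to1+tR[[t]]$ given by exterior powers. Replacing the $j^{\mathrm{th}}$ automorphism with $1$ defines an idempotent ring endomorphism $\varepsilon_j$ of $R$. The $\varepsilon_j$ commute with each other and with $\lambda_t$. Forming cubes defines an additive map $D\colon R\to K_n(X)$ with $D\varepsilon_j=0$ for all $j$. Let $p\in R$ be the class of the given tuple and let $\PP$ be its cube.

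We first show that
\begin{equation}\label{eq:Euler}
\lambda^r[\PP]=D\lambda^r\bigl((1-\varepsilon_1)\cdots(1-\varepsilon_n)p\bigr).
\end{equation}
Give $\PP$ its standard twisting. Each $\theta_j$ is an isomorphism between the ordinary multicomplexes obtained by choosing $\tilde d^j$ and $d^j$ in direction $j$, with any common choice in the other directions. By functoriality, the $\theta_j$ act on the bundles $\Gamma^n(\PP)_k$ and induce a twisting of $\Lambda^r_n(\PP)$. So all these bundles have classes in $R$. The vertex $l$ of $\PP$ has class $\varepsilon_1^{l_1}\cdots\varepsilon_n^{l_n}p$ and occurs $\binom kl:=\prod_j\binom{k_j}{l_j}$ times in $\Gamma^n(\PP)_k$. Hence $\Gamma^n(\PP)_k$ has class $\prod_j(1+k_j\varepsilon_j)\,p$, and the natural isomorphism $\Lambda^r\Gamma^n(\PP)\cong\Gamma^n\Lambda^r_n(\PP)$ gives
\begin{equation}\label{eq:polynomial}
\lambda^r\Bigl(\prod_j(1+k_j\varepsilon_j)\,p\Bigr)=\sum_l\binom kl\,[\Lambda^r_n(\PP)_l]\quad\text{for all }k\in\ZZ_{\ge0}^n.
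\end{equation}
For $w\in R$ and any $a\in\ZZ$ we have $\lambda_t(aw)=\sum_s\binom as(\lambda_t(w)-1)^s$. So, as a function on $\ZZ^n$, the left-hand side of \eqref{eq:polynomial} is a finite $R$-linear combination of integer-valued polynomials, and hence of the functions $\binom kl$. The coefficients of such a combination are determined recursively by its values on $\ZZ_{\ge0}^n$. Therefore \eqref{eq:polynomial} holds for all $k\in\ZZ^n$. Put $k=(-1,\ldots,-1)$, so that $\binom kl=(-1)^{l_1+\cdots+l_n}$, and apply $D$. By Lemma~\ref{lem:ladder}, the result is \eqref{eq:Euler}.

Next, consider the ideal $I=\ker\varepsilon_1=(1-\varepsilon_1)R$, which is stable under the $\varepsilon_j$ and under $\lambda^i$ for $i\ge1$. If $w$ and $w'$ are the classes of two tuples with first automorphisms $A$ and $A'$, then \eqref{eq:linear}, applied to $A\otimes A'=(A\otimes1)(1\otimes A')$, says that $D\bigl((w-\varepsilon_1w)(w'-\varepsilon_1w')\bigr)=0$. Thus $D(I^2)=0$, and so $D\lambda^r$ is additive on $I$. Moreover $D\lambda^r\varepsilon_j=D\varepsilon_j\lambda^r=0$. Multiplying out the factors $1-\varepsilon_j$, $j\ge2$, in \eqref{eq:Euler} therefore leaves
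\begin{equation}\label{eq:short}
\lambda^r[\PP]=D\lambda^r(p-\varepsilon_1p).
\end{equation}

Finally, write $\lambda_t(p)=1+q$. Then
\[\lambda_t(p-\varepsilon_1p)=\frac{1+q}{1+\varepsilon_1q}
=\varepsilon_1\Bigl(\frac1{1+q}\Bigr)+\sum_{i\ge1}(-1)^{i-1}q\,(\varepsilon_1q)^{i-1}.\]
The first term is killed by $D$. The coefficient of $t^r$ in $q\,(\varepsilon_1q)^{i-1}$ is the class of $(\cross_i\Lambda^r(P,\ldots,P);B_1,\ldots,B_n)$, which is zero for $i>r$. This proves the theorem.
\end{proof}

\begin{rem}
The case $k=(-1,\ldots,-1)$ of \eqref{eq:polynomial} is an instance of the principle, due to Dold \cite{Dold}, that Euler characteristics commute with functors of finite degree; see also \cite[Section~1]{KZ}. For $n=1$ and $X$ affine, the right-hand side of \eqref{eq:short} is the expression for Hiller's operation \cite{Hiller} that is used in the proof of \cite[Corollary~2.7]{HK}, where its expansion into cross-effects also appears. An analogous difference serves to define $\lambda^r$ on relative $K$-groups in \cite{KT}.
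\end{rem}

\end{document}
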